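\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mloc}{\mathbb{M}^{\rm loc}}

\begin{document}
\title[Semi-stable reduction of orthogonal Shimura varieties]{On semi-stable reduction of orthogonal Shimura varieties}
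\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integral model of a ${\rm GSpin}$ Shimura variety at an odd prime $p$ where the level is the stabilizer of a vertex lattice. We prove that it has a semi-stable modification, in the category of algebraic spaces and without ramified base change, if and only if the group splits over an unramified extension of $\Q_p$. Thus the components of multiplicity two in the regular models of Pappas and Zachos can be avoided whenever the monodromy allows it. The same construction shows that a regular family with ordinary double points of odd relative dimension has a semi-stable modification without any base change, in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integral model of a Shimura variety with parahoric level has, \'etale locally, the singularities of a projective scheme attached to the group and the level, its local model (see \cite{PZ}, \cite{KP}). At a prime of bad reduction, the mildest singularities one can hope for are the semi-stable ones. He, Pappas and Rapoport \cite{HPR} showed that local models are rarely semi-stable. In the other cases one asks whether the integral model becomes semi-stable after a modification of its special fiber. A necessary condition is that inertia acts unipotently on the nearby cycles. We show that, for orthogonal Shimura varieties with level given by one lattice, this is the only obstruction once algebraic spaces are allowed.

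Let $\mathbf V$ be a quadratic space over $\Q$ of signature $(d-2,2)$, with $d\geq 5$, and let $\mathbf G={\rm GSpin}(\mathbf V)$. Fix an odd prime $p$ and a vertex lattice $\Lambda$ in $V=\mathbf V\otimes\Q_p$, so that
\[
p\Lambda^\vee\subset\Lambda\subset\Lambda^\vee .
\]
Let $l$ be the length of $\Lambda^\vee/\Lambda$ and let $K_p\subset \mathbf G(\Q_p)$ be the parahoric subgroup attached to $\Lambda$. For $K=K_pK^p$ with $K^p$ sufficiently small, we write $\mathscr S_K$ for the Kisin--Pappas integral model over $\Z_p$ of the Shimura variety of $\mathbf G$.

The singularities of $\mathscr S_K$ are known. It is smooth if $l=0$ or $d$, and it has ordinary double points if $l=1$ or $d-1$ (see \cite{MP}, \cite{HPR}). For the other values of $l$, Zachos \cite{Za} described the local model near its worst point as a quadric hypersurface in a determinantal scheme. Pappas and Zachos \cite{PaZa} blew up this point and obtained a regular model with local equation $t^2\delta_1\delta_2=p$. Its exceptional divisors have multiplicity two, so it is not semi-stable. Yang, Zachos and Zhao have recently treated the symplectic and split even orthogonal PEL cases at maximal parahoric level, with a similar outcome: they obtain regular models with multiplicities one and two over the reflex field \cite{YZZ2}, and semi-stable models after a ramified quadratic extension \cite{YZZ1}. The usual semi-stable reduction of a single ordinary double point also passes through such an extension (see \cite{Il2}).

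The paper is organized as follows. Section \ref{prelim} collects what we need on local models and on blow-ups. In Section \ref{chart} we rewrite the chart of \cite{Za} and state a general result, Theorem \ref{general}, in which Shimura varieties no longer appear. Sections \ref{relations}--\ref{fiber} contain its proof. Section \ref{remaining} treats the case of a ramified group.

To state the results we fix some terminology. Let $\CO$ be a discrete valuation ring with uniformizer $\pi$. An algebraic space of finite type over $\CO$ is \emph{semi-stable} if it is \'etale locally isomorphic to schemes of the form
\[
\Spec\CO[T_1,\ldots,T_n]/(T_1\cdots T_r-\pi).
\]
A \emph{semi-stable modification} of an $\CO$-scheme $S$ is a proper morphism to $S$ from a semi-stable algebraic space which is an isomorphism on the generic fibers.

\begin{Theorem}\label{main}
The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
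\item $\mathscr S_K\otimes_{\Z_p}\CO_F$ has a semi-stable modification for some finite unramified extension $F/\Q_p$.
\item ${\rm SO}(V)$ splits over an unramified extension of $\Q_p$.
\item $l(d-l)$ is even.
\end{enumerate}
If these conditions fail, there is no semi-stable modification over any finite extension of odd ramification index, and there is a projective one over $\breve\Z_p[\sqrt p]$.
\end{Theorem}

In particular, (i) holds for every vertex lattice when $d$ is odd. The equivalence of (ii) and (iii) is elementary: ${\rm SO}(V)$ is ramified exactly when $d$ is even and the discriminant of $V$ has odd valuation. The main content of the theorem is the implication (iii)$\Rightarrow$(i). Its simplest case is a statement about arbitrary degenerations.

\begin{Theorem}\label{nodes}
Let $\CO$ be a discrete valuation ring whose residue field is algebraically closed, of any characteristic. Let $S$ be a flat quasi-projective $\CO$-scheme of pure relative dimension $2m-1$. Suppose that $S$ is smooth over $\CO$ outside finitely many closed points of the special fiber, at which its completed local rings are isomorphic to
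\[
\widehat\CO[[\xi_1,\ldots,\xi_m,\eta_1,\ldots,\eta_m]]/(\xi_1\eta_1+\cdots+\xi_m\eta_m-\pi).
\]
Then $S$ has a semi-stable modification.
\end{Theorem}

Together with a theorem of A'Campo \cite{AC}, this gives:

\begin{Corollary}\label{complex}
Let $X\to C$ be a flat morphism from a smooth connected quasi-projective complex variety to a smooth curve, whose fiber over $c\in C$ has isolated singularities. Then $X\times_C\Spec\CO_{C,c}$ has a semi-stable modification if and only if the monodromy on the cohomology of the Milnor fiber is unipotent at each of these singularities.
\end{Corollary}

Let us explain the method in the situation of Theorem \ref{nodes}. Locally there is no difficulty, since the blow-up of the isotropic subspace $\xi_1=\cdots=\xi_m=0$ is semi-stable. But this center has positive dimension and exists only \'etale locally. Its Zariski closure can return to the double point with other branches, and can be badly singular elsewhere.

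We therefore algebraize all $2^m$ maximal isotropic coordinate subspaces at once. On the special fiber we construct global sections of line bundles that satisfy
\begin{equation}\label{key}
z_1+\cdots+z_m=0,\qquad z_i=c_ix_iy_i+h_i(x_i^3+y_i^3),
\end{equation}
where $x_i,y_i$ approximate $\xi_i,\eta_i$. The forms $x_iy_i$ and $x_i^3+y_i^3$ generate an ideal of finite colength, so a sufficiently good approximation leads to an exact relation. This leaves enough freedom to apply Bertini's theorem away from the double points. Along $x_i=y_i=0$, where $c_i\neq0$, the section $z_i$ has two factors \'etale locally, and they can be told apart: one is tangent to $x_i$ and the other to $y_i$. After some preliminary blow-ups, the zero scheme of the $z_i$ thus has smooth local branches with a consistent total order. We blow them up in this order. This last device is the one used in Hironaka's example of a smooth algebraic space that is not a scheme \cite[Appendix B, 3.4.2]{Ha}.

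Our modifications depend on choices, and we do not claim that they are compatible with Hecke operators. The components of their special fibers may have self-intersections. We do not know whether projective semi-stable modifications exist in Theorem \ref{main}(i), and we do not treat levels given by longer lattice chains.

\smallskip
{\bf Notation:} From now on $\CO$ is a discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field $k$. When we discuss local models and Shimura varieties we take $\CO=\breve\Z_p=W(\overline{\mathbb F}_p)$ and $\pi=p$, and we set $S=\mathscr S_K\otimes\CO$. The special fiber of $X$ is denoted by $X_k$. A \emph{point} always means a closed point of a special fiber, and $V(\,\cdot\,)$ denotes a zero scheme.

\section{Preliminaries}\label{prelim}

\subsection{Local models}\label{lm}
Let $M=\Mloc(\Lambda)$ be the Pappas--Zhu local model over $\CO$. It is the same for ${\rm GSpin}(V)$ and ${\rm SO}(V)$ by \cite[Proposition 2.14]{HPR}. It is flat and projective, and its generic fiber is the quadric of isotropic lines in $V$. The parahoric group scheme $\CG$ of $K_p$, which is smooth with connected fibers, acts on $M$. If $0<l<d$, there is a point of $M_k$, the \emph{worst point}, which is fixed by $\CG_k$ and lies in the closure of every orbit (see \cite{Za}, \cite{HPR}). Hence every point of $M_k$ has a translate in any given open neighborhood of the worst point.

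The scheme $S$ is quasi-projective, and there is a local model diagram
\begin{equation}\label{lmd}
S\longleftarrow S^\sharp\longrightarrow M.
\end{equation}
Here the left arrow is a $\CG$-torsor, and the right arrow is $\CG$-equivariant and smooth of relative dimension $\dim\mathbf G$. See \cite[Theorem 4.2.7]{KP} and \cite{KPZ}, and for the present case \cite{PaZa} and \cite[\S6.1]{HZ}. At any point of $S^\sharp$ we can choose $\dim \mathbf G$ functions that restrict to local coordinates on the fibers of both arrows. Near that point their zero scheme is \'etale over both $S$ and $M$. Equivariant blow-ups of $M$, and equivariant sheaves on them, descend along the torsor. They agree with their descents on these common \'etale neighborhoods.

\subsection{Transverse families}
A finite family of sections of line bundles on a regular scheme is \emph{transverse} at a point $w$ if the members that vanish at $w$ become, after trivializing the bundles, linearly independent in $\fm_w/\fm_w^2$. We apply this also to effective Cartier divisors, through their local equations.

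Suppose that $X$ is flat and of finite type over $\CO$ with smooth generic fiber. If at every point $X$ is regular and $\pi$ is a unit times the product of a transverse family, then $X$ is semi-stable. Indeed, absorb the units into one vanishing member and complete the vanishing members to a regular system of parameters. This defines a map to some $\Spec\CO[T_1,\ldots,T_n]/(T_1\cdots T_r-\pi)$ which is an isomorphism on completed local rings.

Now let $X_k=Y+D_1+\cdots+D_r$ be a sum of effective Cartier divisors, and let $g=(g_1,\ldots,g_n)$ be sections of line bundles on $Y$. We write $D$ for the family $(D_j)$. We say that $(Y,D,g)$ is \emph{in good position} at $w$ if
\begin{itemize}
\item $X$ is regular at $w$ and $Y,D_1,\ldots,D_r$ are transverse at $w$, and
\item if $w\in Y$, the $g_i$ together with the $D_j|_Y$ are transverse on $Y$ at $w$.
\end{itemize}
For $\emptyset\neq J\subset\{1,\ldots,n\}$ put $V_J=V(g_i:i\in J)\subset Y$.

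\begin{Lemma}\label{blowup}
Suppose that $(Y,D,g)$ is in good position at $w$. Let $X'$ be the blow-up of $X$ along $V_J$, with exceptional divisor $E=V(e)$, and let $Y'$ be the strict transform of $Y$. On $Y'$ put $g_i'=g_i/e$ for $i\in J$ and $g_i'=g_i$ for $i\notin J$. Let $D'$ consist of $E$ and the pullbacks of the $D_j$. Then, at every point above $w$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $X'_k$ is the sum of $Y'$ and the members of $D'$, and $(Y',D',g')$ is in good position;
\item the strict transform of any $V_{J'}$ is $V(g'_i:i\in J')\subset Y'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $w\in V_J$. Let $f,t_j$ be local equations of $Y,D_j$, and lift the $g_i$ to functions on $X$. Then $(f,t_j,g_i)$ is transverse, and we are blowing up the ideal $(f,g_i:i\in J)$. On the standard chart where one generator $e$ of this ideal divides the others, the family $(e,f/e,t_j,g_i')$ is transverse at all points above $w$. Up to a unit, $\pi=(f/e)\,e\prod t_j$. This proves (a). The scheme in (b) agrees with $V_{J'}$ outside $E$, and it is smooth and transverse to $E$. So it is the strict transform.
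\end{proof}

\section{An Affine Chart}\label{chart}

\subsection{A normal form}
Let $q_n$ be the split quadratic form in $n$ variables, that is, a sum of hyperbolic planes and at most one square. Take variables $\sigma=(\sigma_1,\ldots,\sigma_a)$ and $\tau=(\tau_1,\ldots,\tau_b)$. The subring $\CO[\sigma_i\tau_j]$ of $\CO[\sigma,\tau]$ is the coordinate ring of the scheme of $a\times b$ matrices whose $2\times2$ minors vanish. Set
\[
U_{a,b}=\Spec\ \CO[\sigma_i\tau_j]/\big(q_a(\sigma)q_b(\tau)-\pi\big).
\]

\begin{Proposition}[\cite{Za}, \cite{HPR}]\label{normalform}
Let $0<l<d$ and $\{a,b\}=\{l,d-l\}$. The worst point of $M$ has an open neighborhood isomorphic to $U_{a,b}$, in which it is the origin.
\end{Proposition}

\begin{proof}
Since $p$ is odd and $\CO$ is strictly henselian, all unimodular quadratic forms of rank $n$ over $\CO$ are isomorphic to $q_n$. If $\min(a,b)=1$, then $M$ is the projective quadric $q_{d-1}(\tau)=\pi\tau_0^2$ by \cite[\S12]{HPR}, and we take $\tau_0=1$.

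Otherwise, \cite[Theorem 1.1 and \S8]{Za} presents a chart as a hypersurface in the scheme of $l\times(d-l)$ matrices with vanishing $2\times 2$ minors. If $d\equiv l \pmod 2$, the matrix is written $(B_1|B_2)$ and the equation is
\[
{\rm Tr}(B_2J_{(d-l)/2}B_1^tJ_l)=-2\pi,
\]
where $J_n$ is the unit antidiagonal matrix. Substituting $B_i=\sigma\tau^{(i)}$, with $\sigma$ a column and $\tau^{(i)}$ a row, turns the trace into $(\sigma^tJ_l\sigma)(\tau^{(2)}J_{(d-l)/2}\tau^{(1)t})$. This is a product of unimodular forms in $\sigma$ and in $\tau$. If $d\not\equiv l\pmod 2$, there is one more column $\sigma\tau_0$. The same substitution in the equation of \cite[\S8]{Za} again gives such a product, with an extra term $\frac12\tau_0^2$ in the second factor.
\end{proof}

\subsection{Nodal data}
The following definition records the geometric properties that we will use.

\begin{Definition}
Let $m\geq2$. A \emph{nodal datum} consists of a regular flat quasi-projective $\CO$-scheme $X$ with smooth generic fiber, a decomposition $X_k=Y+D_1+\cdots+D_r$ into effective Cartier divisors, a closed subscheme $P\subset Y$, and a line bundle $\CL$ on $Y$, with the following properties.
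\begin{enumerate}[label=(N\arabic*)]
\item $Y,D_1,\ldots,D_r$ are transverse at all points outside $P$.
\item At each point of $P$, the ideal $I_P\subset\CO_X$ is generated by $2m$ functions which, together with the $D_j$, are transverse. The equation of $Y$ lies in $I_P^2$.
\item There are a projective morphism $\rho:Y\to\overline Y$ to a quasi-projective $k$-scheme and a finite set $\Sigma\subset\overline Y(k)$, such that $\rho^{-1}(\Sigma)=P$ as sets and $\rho$ is an isomorphism over $\overline Y\setminus\Sigma$.
\item For $s\in\Sigma$ put $Y_s=Y\times_{\overline Y}\Spec\widehat\CO_{\overline Y,s}$. There are sections $\xi_1,\ldots,\xi_m$, $\eta_1,\ldots,\eta_m$ of $\CL$ on $Y_s$ which satisfy $\sum\xi_i\eta_i=0$ and whose common zero scheme is the pullback of $P$.
\end{enumerate}
\end{Definition}

Note that $P$ and $Y^\circ:=Y\setminus P$ are smooth over $k$.

\begin{Proposition}\label{datum}
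Let $0<l<d$ and $\{a,b\}=\{l,d-l\}$, with $b=2m$ even. There is a blow-up $X\to S$, centered in the special fiber, which is semi-stable if $m=1$ and is part of a nodal datum if $m\geq2$.
\end{Proposition}

\begin{proof}
Write $U=U_{a,b}$ and $\tau=(\xi,\eta)$, so that $q_b(\tau)=\sum\xi_i\eta_i$. The elements $q_b(\tau)\sigma_i\sigma_j$ define a closed subscheme of $U_k$, namely the Segre cone over the product of $\PP^{a-1}_k$ and the quadric $q_b=0$. It is a reduced union of irreducible components of $U_k$. Its closure $\overline Y_M$ in $M_k$ is stable under $\CG$, because $\CG_k$ is smooth and connected. Let $\widetilde M$ be the blow-up of $M$ along $\overline Y_M$. It carries an action of $\CG$.

The preimage $\widetilde U$ of $U$ is the closure of the graph of the rational map $[\sigma_i\sigma_j]$, or equivalently of $[\sigma]:U\dashrightarrow\PP^{a-1}_\CO$. Thus $\widetilde U$ is the hypersurface
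\[
q_a(\sigma)\sum\xi_i\eta_i=\pi
\]
in the total space of $\CO(-1)^{\oplus b}$ over $\PP^{a-1}_\CO$, where $\xi_i,\eta_i$ are the tautological sections of the pullback $\CL_U$ of $\CO(-1)$. The map $\widetilde U\to U$ is an isomorphism outside the origin, and the fiber over the origin is $P_M=V(\xi,\eta)\cong\PP^{a-1}_k$.

The quadric $q_a=0$ in $\PP^{a-1}$ is smooth (and empty if $a=1$). Hence $\widetilde U$ is regular, and (N1) and (N2) hold for the divisors $V(\sum\xi_i\eta_i)$ and $V(q_a(\sigma))$ and the subscheme $P_M$. Translating by $\CG$, we get the same for $\widetilde M$ and the closures of these divisors. If $m=1$, the equation shows that $\widetilde M$ is semi-stable.

Since $\widetilde M$ is regular, $\CL_U$ extends to a line bundle $\CL_M$ on $\widetilde M$. We claim that $\CL_M$ is $\CG$-equivariant. The generic fiber is a smooth quadric of dimension at least $3$. So there $\CL_M$ is a power of $\CO(1)$ and has a linearization ${\rm act}^*\CL_M\cong{\rm pr}^*\CL_M$. The divisor of this isomorphism on the regular scheme $\CG\times\widetilde M$ has the form $\sum n_C\,(\CG_k\times C)$, where $C$ runs over the components of $\widetilde M_k$. Restriction to the unit section gives $n_C=0$ for all $C$. So the isomorphism extends, and the cocycle condition persists by flatness.

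Now use \eqref{lmd}. The subscheme $\overline Y_M$ gives a closed subscheme $\overline Y\subset S_k$, and the worst point gives a finite subset $\Sigma\subset\overline Y$. Let $X$ be the blow-up of $S$ along $\overline Y$, and let $Y$ be the preimage of $\overline Y$. The second divisor, $P_M$ and $\CL_M$ descend to $X$, and we let $\CL$ be the restriction to $Y$ of the descended line bundle. Conditions (N1)--(N4) follow from the description of $\widetilde U$, by means of the common \'etale neighborhoods of Subsection \ref{lm}.
\end{proof}

We can now state the general result.

\begin{Theorem}\label{general}
The scheme $X$ of a nodal datum has a semi-stable modification.
\end{Theorem}

We prove it in Sections \ref{relations}--\ref{fiber}. There $\CO$ is arbitrary, and $k$ may have any characteristic.

\section{Choice of Relations}\label{relations}

Fix a nodal datum. The goal of this section is to construct the relation \eqref{key}.

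\begin{Proposition}\label{relation}
After replacing the nodal datum by one on a blow-up of $X$ centered in $Y^\circ$, we can find a line bundle $\CN$ on $Y$ and sections
\[
x_i,y_i\in H^0(Y,\CL),\quad c_i\in H^0(Y,\CN),\quad h_i\in H^0(Y,\CN\otimes\CL^{-1})\qquad(1\leq i\leq m)
\]
such that the following hold for $z_i=c_ix_iy_i+h_i(x_i^3+y_i^3)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $z_1+\cdots+z_m=0$.
\item The common zero scheme of all the $x_i,y_i$ is $P$, and no $c_i$ has a zero on $P$.
\item Let $w\in Y^\circ$, let $J=\{i:x_i(w)=y_i(w)=0\}$ and let $j\notin J$. Then $(Y,D,g)$ is in good position at $w$, where $g$ consists of
\[
x_i,\ y_i,\ c_i,\ h_i\quad(i\in J)\qquad\text{and}\qquad z_i\quad(i\notin J\cup\{j\}).
\]
\end{enumerate}
\end{Proposition}

We need a form of Bertini's theorem. Choose a very ample line bundle $\CO(1)$ on $\overline Y$, and trivialize it at each $s\in\Sigma$. Twists of sheaves on $Y$ are taken with respect to $\rho^*\CO(1)$.

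\begin{Lemma}\label{bertini}
Let $\CE$ be a coherent sheaf on $Y$ which is locally free on $Y^\circ$, and let $N\geq1$. Then the following holds for all sufficiently large $n$.

Suppose we are given $\phi_s\in H^0(Y_s,\CE)$ for $s\in\Sigma$, and finitely many pairs $(W,\mathcal Q)$, where $W\subset Y^\circ$ is a smooth locally closed subscheme and $\mathcal Q$ is a locally free quotient of $\CE|_W$. Then there is $\phi\in H^0(Y,\CE(n))$ such that $\phi\equiv\phi_s$ modulo $\fm_s^NH^0(Y_s,\CE)$ for all $s$, and such that the image of $\phi$ in each $\mathcal Q(n)$ is transverse to the zero section.
\end{Lemma}

\begin{proof}
Extend $\rho_*\CE$ to a coherent sheaf $\mathcal F$ on the projective closure of $\overline Y$. By flat base change, its completed stalk at $s$ is $H^0(Y_s,\CE)$. Put $\mathcal F'=I_\Sigma^N\mathcal F$. Take $n$ so large that $H^1(\mathcal F'(n))=0$ and $\mathcal F'(n-1)$ is globally generated.

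The sections of $\mathcal F(n)$ that satisfy the congruences then form a non-empty affine space under $H^0(\mathcal F'(n))$. This vector space surjects onto $\CE(n)/\fm_w^2\CE(n)$ for every point $w\in Y^\circ$. We may assume that $W$ has pure dimension $\delta$ and $\mathcal Q$ has rank $q\geq1$. At a given $w\in W$, consider the condition that the image of $\phi$ vanishes and has non-surjective derivative. It has codimension $q+(\delta-q+1)$ if $q\leq\delta$, and codimension $q$ otherwise. Both numbers exceed $\delta$. So a general $\phi$ satisfies this condition at no point of $W$.
\end{proof}

The proof of Proposition \ref{relation} has two steps.

\subsection{Step 1: the sections $x_i$ and $y_i$}
Put $\CE=\CO_Y^{\oplus m}\oplus(\CL^{-1})^{\oplus m}$. For sections $x_i,y_i$ of $\CL$ define
\[
\Phi_{x,y}:\CE\to\CL^{2},\qquad (c,h)\mapsto\sum_i\big(c_ix_iy_i+h_i(x_i^3+y_i^3)\big).
\]
Over any field, $xy=x^3+y^3=0$ implies $x=y=0$. So the $i$-th summand of $\Phi_{x,y}$ is already surjective wherever $(x_i,y_i)\neq(0,0)$.

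Let $s\in\Sigma$. The modules $G_s=H^0(Y_s,\CE)$ and $H_s=H^0(Y_s,\CL^2)$ are finite over $\widehat\CO_{\overline Y,s}$. By (N3) and (N4), the map $\Phi_{\xi,\eta}:G_s\to H_s$ is surjective on the punctured spectrum. Hence there is $N\geq2$ such that, for all $s$,
\[
\fm_s^{N-1}H_s\subset\Phi_{\xi,\eta}(G_s).
\]

Apply Lemma \ref{bertini} to $\CL$ a total of $2m$ times, with the same $n$. Each time, let $W$ run over the intersections in $Y^\circ$ of some of the $D_j$ and some of the zero loci already chosen. Rename $\CL(n)$ as $\CL$; this changes nothing on $Y_s$. We obtain $x_i,y_i\in H^0(Y,\CL)$ with
\[
x_i\equiv\xi_i,\qquad y_i\equiv\eta_i\quad\bmod\ \fm_s^NH^0(Y_s,\CL),
\]
such that $(Y,D,(x,y))$ is in good position at all points of $Y^\circ$.

The image of $\Phi_{x,y}-\Phi_{\xi,\eta}$ lies in $\fm_s^NH_s$. By Nakayama's lemma, $\fm_s^{N-1}H_s\subset\Phi_{x,y}(G_s)$. Since $\sum\xi_i\eta_i=0$, we get
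\[
\sum x_iy_i\in\fm_s^NH_s\subset\Phi_{x,y}(\fm_sG_s).
\]
Therefore there is an element
\begin{equation}\label{localrel}
\phi_s\in\ker(\Phi_{x,y}:G_s\to H_s),\qquad \phi_s\equiv(1,\ldots,1;0,\ldots,0)\ \bmod\ \fm_sG_s.
\end{equation}

As $P$ is reduced and $N\geq2$, the sections $x_i,y_i$ agree with $\xi_i,\eta_i$ modulo the square of the ideal of $P$. So they cut out $P$ in a neighborhood of $P$. Their common zero scheme is thus a disjoint union $P\sqcup B$, with $B\subset Y^\circ$ closed in $X$.

Blow up $X$ along $B$, with exceptional divisor $E=V(e)$. Replace $Y$ by its strict transform and $\overline Y$ by its blow-up along $\rho(B)$. Add $E$ to $D$, replace $\CL$ by $\CL(-E)$, and divide the $x_i,y_i$ by $e$. Nothing changes near $P$. By Lemma \ref{blowup} we again have a nodal datum, and $(Y,D,(x,y))$ is still in good position on $Y^\circ$. The common zero scheme of the $x_i,y_i$ is now exactly $P$.

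\subsection{Step 2: the sections $c_i$ and $h_i$}
Form $\CE$ and $\Phi_{x,y}$ for the new datum. The sheaf $\mathcal K=\ker\Phi_{x,y}$ is locally free on $Y^\circ$, and \eqref{localrel} gives $\phi_s\in H^0(Y_s,\mathcal K)$.

Let $J\subsetneq\{1,\ldots,m\}$ and $j\notin J$. Consider the open part of $V(x_i,y_i:i\in J)$ where $(x_i,y_i)\neq(0,0)$ for all $i\notin J$, and intersect it with some of the $D_1,\ldots,D_r$. By Step 1 the result is a smooth subscheme $W\subset Y^\circ$. The map
\[
\mathcal K|_W\longrightarrow\bigoplus_{i\in J}(\CO_W\oplus\CL^{-1}|_W)\ \oplus\bigoplus_{i\notin J\cup\{j\}}\CL^2|_W
\]
given by $(c_i,h_i)$ for $i\in J$ and by $z_i$ for $i\notin J\cup\{j\}$ is surjective. Indeed, these values can be prescribed arbitrarily in $\CE$, and the equation $\sum z_i=0$ can then be solved for $(c_j,h_j)$.

Apply Lemma \ref{bertini} to $\mathcal K$, with $N=1$ and the elements $\phi_s$. Use all these $W$, and let $\mathcal Q$ run over the partial sums of the line bundles in the target above. We get a section $(c,h)$ of $\mathcal K(n)$, and we put $\CN=\rho^*\CO(n)$. Property (a) holds by the definition of $\mathcal K$. Property (b) follows from Step 1 and \eqref{localrel}. For (c), take $W$ to be given by $J$, $j$ and the members of $D$ through $w$, and take for $\mathcal Q$ the summands whose sections vanish at $w$. This proves Proposition \ref{relation}.\qed

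\section{Branches}\label{branches}

\subsection{Removing the triple points}
The section $z_i$ vanishes to order three along $C_i=V(x_i,y_i,c_i)$. This is a closed subscheme of $Y$ disjoint from $P$. Blow up $X$ along $C_1$, then along the strict transform of $C_2$, and so on up to $C_m$. Call the result $X'$, and let $Y'$ be the strict transform of $Y$. Let $E_i=V(e_i)$ be the pullback to $X'$ of the $i$-th exceptional divisor, and let $D'$ consist of the $E_i$ and the pullbacks of the $D_j$. On $Y'$ put
\[
(x_i',y_i',c_i')=(x_i,y_i,c_i)/e_i,\qquad z_i'=z_i/e_i^3=c_i'x_i'y_i'+h_i(x_i'^3+y_i'^3).
\]
For each $i$, the sections $x_i',y_i',c_i'$ have no common zero. Nothing has changed near $P$. Proposition \ref{relation}(c) and Lemma \ref{blowup} show that $X'$ is regular, that $X'_k$ is the sum of $Y'$ and the members of $D'$, and that (N1) and (N2) still hold. Define
\[
Z=V(z_1',\ldots,z_m')\subset Y'.
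\]
For a point $w'\in Z$ let $I(w')=\{i:x_i'(w')=y_i'(w')=0\}$.

\begin{Lemma}\label{position}
Let $w'\in Z\setminus P$ and $I=I(w')$. There is $j\notin I$ such that, near $w'$, the section $z_j'$ lies in the ideal generated by the other $z_i'$, and such that $(Y',D',g)$ is in good position at $w'$, where $g$ consists of
\[
x_i',\ y_i'\quad(i\in I)\qquad\text{and}\qquad z_i'\quad(i\notin I\cup\{j\}).
\]
\end{Lemma}

\begin{proof}
Let $w\in Y^\circ$ be the image of $w'$, and take $J$ and $j$ as in Proposition \ref{relation}(c). Such a $j$ exists by Proposition \ref{relation}(b). We have $I\subset J$. Since $w\notin C_j$, the section $e_j$ is a unit at $w'$. So the first assertion follows from $\sum e_i^3z_i'=0$.

By Lemma \ref{blowup}, the family
\begin{equation}\label{family}
D',\qquad x_i',y_i',c_i',h_i\quad(i\in J),\qquad z_i'\quad(i\notin J\cup\{j\})
\end{equation}
is transverse on $Y'$ at $w'$. Suppose we have a linear relation among the differentials of those members of $D'$ and $g$ that vanish at $w'$.

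Let $i\in J\setminus I$. Then $e_i(w')=0$, so $w\in C_i$. The fiber of $Y'\to Y$ over $w$ is a product of projective planes, with coordinates $[x_\nu':y_\nu':c_\nu']$, one for each $\nu$ with $w\in C_\nu$. In this fiber, consider the affine line through $w'$ along which only $c_i'$ varies. All members occurring in the relation, other than $z_i'$, vanish identically on this line. The derivative of $z_i'$ along it is $x_i'y_i'$. So if $x_i'y_i'\neq0$ at $w'$, the coefficient of $dz_i'$ in the relation is zero.

For the remaining $i\in J\setminus I$, exactly one of $x_i',y_i'$ vanishes at $w'$, say $y_i'$. Then $z_i'(w')=0$ gives $h_i(w')=0$, and
\[
dz_i'=x_i'^3\,dh_i+c_i'x_i'\,dy_i'
\]
at $w'$. Substituting these expressions gives a relation among vanishing members of \eqref{family}, in which $dh_i$ arises only from $dz_i'$. Hence all coefficients are zero.
\end{proof}

From now on we drop the primes. Thus $x_i,y_i$ are sections of a line bundle $\CL_i$ on $Y$, $c_i$ is a section of a line bundle $\CN_i$, and $h_i$ is a section of $\CN_i\otimes\CL_i^{-1}$.

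\subsection{Ordering the branches}
Let $w\in Z$ be any point, possibly in $P$, and let $i\in I=I(w)$. Then $c_i(w)\neq0$. By Hensel's lemma, the equation
\begin{equation}\label{gamma}
\gamma_i^2-c_i\gamma_i+h_i^2x_iy_i=0
\end{equation}
has a unique solution in $\CN_i$ over the henselization of $Y$ at $w$ with $\gamma_i(w)\neq0$. Set
\[
u_{i,0}=\gamma_ix_i+h_iy_i^2,\qquad u_{i,1}=\gamma_iy_i+h_ix_i^2.
\]
Using \eqref{gamma} we find
\begin{equation}\label{factor}
u_{i,0}u_{i,1}=(\gamma_i^2+h_i^2x_iy_i)x_iy_i+\gamma_ih_i(x_i^3+y_i^3)=\gamma_iz_i.
\end{equation}
The pair $(u_{i,0},u_{i,1})$ is obtained from $(x_i,y_i)$ by a matrix of determinant $\gamma_i^2-h_i^2x_iy_i$, which is a unit.

By a \emph{chart at $w$} we mean an affine \'etale neighborhood $W\to X$ of $w$, together with solutions $\gamma_i$ $(i\in I)$ of \eqref{gamma} on $Y_W=Y\times_XW$, such that
\begin{itemize}
\item for $i\in I$, the sections $\gamma_i$ and $\gamma_i^2-h_i^2x_iy_i$ have no zero on $Y_W$;
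\item for $i\notin I$, the sections $x_i,y_i$ have no common zero on $Y_W$.
\end{itemize}
Charts exist, since the henselization of $\CO_{Y,w}$ is a quotient of that of $\CO_{X,w}$. The \emph{branches} of the chart are the closed subschemes
\[
Z_\epsilon=V\big(u_{i,\epsilon_i}\ (i\in I),\ z_i\ (i\notin I)\big)\subset Y_W,\qquad\epsilon\in\{0,1\}^I.
\]
They lie over $Z$, by \eqref{factor}. We order them lexicographically. We also count $X\setminus Z$ as a chart, with no branches.

\begin{Lemma}\label{order}
Let $W_1,W_2$ be two charts and let $v$ be a point of $W_1\times_XW_2$. Pull back the two ordered lists of branches and delete the members that do not contain $v$. Then the two ordered lists agree in a neighborhood of $v$.
\end{Lemma}

\begin{proof}
If $v$ does not lie over $Z$, both lists are empty. Otherwise let $w'\in Z$ be its image and put $I'=I(w')$. Let $I$ be the index set of one of the two charts, so that $I'\subset I$.

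If $i\in I\setminus I'$, then $u_{i,0},u_{i,1}$ do not both vanish at $v$. By \eqref{factor} exactly one of them does, and it generates the same ideal as $z_i$ near $v$. So the branches through $v$ have prescribed values of $\epsilon_i$ for $i\in I\setminus I'$. Near $v$ they are the subschemes
\[
V\big(u_{i,\epsilon_i}\ (i\in I'),\ z_i\ (i\notin I')\big),\qquad\epsilon\in\{0,1\}^{I'},
\]
again in lexicographic order. For $i\in I'$, the section $\gamma_i$ is the unique solution of \eqref{gamma} near $v$ that does not vanish at $v$. Hence this list does not depend on the chart.
\end{proof}

\section{Special Fiber}\label{fiber}

For a chart $W$, let $\widetilde W\to W$ be obtained by blowing up the first branch, then the strict transform of the second, and so on. This is a projective morphism from a flat $\CO$-scheme, and it is an isomorphism on the generic fibers.

Blow-ups and strict transforms commute with \'etale base change. So, by Lemma \ref{order}, the pullbacks of $\widetilde W_1$ and $\widetilde W_2$ to $W_1\times_XW_2$ are locally isomorphic over $W_1\times_XW_2$. Such isomorphisms are unique, because they are determined on the generic fiber. Hence they glue and satisfy the cocycle condition. Descent for algebraic spaces is effective for \'etale coverings \cite[Tag 0ADV]{St}. We obtain an algebraic space $\widetilde X$ and a proper morphism
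\[
\widetilde X\to X,
\]
which is an isomorphism outside $Z$ and whose pullback to each chart $W$ is $\widetilde W$.

\smallskip
\noindent{\sl Proof of Theorem \ref{general}.}
We check that $\widetilde X$ is semi-stable above each point $w\in X$. Since $P\subset Z$, this follows from (N1) if $w\notin Z$. For $w\in Z$ we work in a chart at $w$.

Suppose first that $w\notin P$, and take $j$ as in Lemma \ref{position}. Let $g$ be the family consisting of $u_{i,0},u_{i,1}$ for $i\in I$ and $z_i$ for $i\notin I\cup\{j\}$. By that lemma, $(Y,D,g)$ is in good position at $w$, and near $w$ each branch is the zero scheme in $Y$ of $m-1\geq1$ members of $g$. We apply Lemma \ref{blowup} to the successive blow-ups. It shows that above $w$ the result is regular and its special fiber is a sum of transverse divisors.

Now suppose that $w\in P$, so that $I=\{1,\ldots,m\}$. Trivialize the line bundles near $w$, using the same trivialization for all $\CL_i=\CL$ and for all $\CN_i=\CN$. Lift $u_{i,0}$ and $\gamma_i^{-1}u_{i,1}$ to functions $u_i$ and $v_i$ on $W$. Let $f$ and $t_1,\ldots,t_r$ be local equations of $Y$ and of the members of $D$. The $u_i,v_i$ generate $I_P$ modulo $f$, and $f\in I_P^2$. So they generate $I_P$, and $(u,v,t)$ is transverse by (N2).

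By \eqref{factor} and Proposition \ref{relation}(a), the function $\sum u_iv_i$ is a multiple of $f$. It does not lie in $\fm_w^3$, while $f\in\fm_w^2$. So the factor is a unit, and we may take
\[
f=u_1v_1+\cdots+u_mv_m.
\]
The branch $Z_\epsilon$ is then cut out in $W$ by the $u_i$ with $\epsilon_i=0$ and the $v_i$ with $\epsilon_i=1$.

The first branch is $V(u_1,\ldots,u_m)$. Consider the open part of its blow-up on which $u_i=u_1u_i'$ for $i\geq2$; the other standard open parts are treated in the same way. There, up to a unit,
\[
\pi=f'\,u_1\,t_1\cdots t_r,\qquad f'=v_1+\sum_{i\geq2}u_i'v_i.
\]
At every point above $w$ the family $(u_1,u_2',\ldots,u_m',v,t)$ is transverse, and all the $v_i$ vanish. It therefore stays transverse when $v_1$ is replaced by $f'$. In other words, the triple formed by the divisor $V(f')$, the divisors of $u_1,t_1,\ldots,t_r$, and the functions $(u_i',v_i)_{i\geq2}$ is in good position.

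On this open part the strict transform of $Z_\epsilon$ is empty if $\epsilon_1=0$. If $\epsilon_1=1$, it is defined by $v_1$ together with one of $u_i',v_i$ for each $i\geq2$. In this ideal we may replace $v_1$ by $f'$. So all remaining centers are of the kind considered in Lemma \ref{blowup}, and we conclude as in the first case.\qed

\smallskip
\noindent{\sl Proof of Theorem \ref{nodes}.}
If $m=1$, then $S$ is already semi-stable. If $m\geq2$, take $X=S$, $Y=\overline Y=S_k$, $r=0$ and $\CL=\CO_Y$, and let $P=\Sigma$ be the reduced set of double points. This is a nodal datum, so Theorem \ref{general} applies.\qed

\smallskip
\noindent{\sl Proof of {\rm (iii)$\Rightarrow$(i)} in Theorem \ref{main}.}
If $l=0$ or $d$, then $\mathscr S_K$ is smooth. Otherwise we apply Proposition \ref{datum}. The center of the blow-up $X\to S$ lies in the special fiber, so $X$ is defined over the strict henselization $\Z_p^{\rm ur}$. Its generic fiber is smooth. The remaining conditions for semi-stability, or for a nodal datum, involve only the special fiber and the completed local rings at its points. So they hold over $\Z_p^{\rm ur}$ too. By Theorem \ref{general}, there is a semi-stable modification over $\Z_p^{\rm ur}$. It is of finite presentation, so it descends, together with its \'etale local descriptions, to a finite unramified extension of $\Z_p$.\qed

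\section{The Remaining Case}\label{remaining}

Suppose now that $a=l$ and $b=d-l$ are both odd. The arguments in this case are standard, and we include them to complete the proof of Theorem \ref{main}.

Let $\Sigma\subset S_k$ be the finite set that corresponds to the worst point. It is the minimal Kottwitz--Rapoport stratum, which is non-empty by \cite{Zh}. Let $S^{\rm bl}$ be the blow-up of $S$ along $\Sigma$, as in \cite{PaZa}. By Proposition \ref{normalform}, the exceptional divisor over $s\in\Sigma$ is $E=\PP_k^{a-1}\times\PP_k^{b-1}$. The scheme $S^{\rm bl}$ is regular, and locally
\begin{equation}\label{PZeq}
\pi=t^2\delta_1\delta_2
\end{equation}
with $t,\delta_1,\delta_2$ transverse. Here $t$ defines the exceptional divisor, and $\delta_1,\delta_2$ define the divisors $q_a(\sigma)=0$ and $q_b(\tau)=0$.

\subsection{A quadratic base change}
Let $\varpi^2=\pi$. The normalization of $S^{\rm bl}\otimes\CO[\varpi]$ is obtained locally by adjoining to $\CO_{S^{\rm bl}}$ an element $\zeta$ with $\zeta^2=\delta_1\delta_2$, and then $\varpi=t\zeta$. It is semi-stable outside its singular locus $\zeta=\delta_1=\delta_2=0$. Blow up this locus. The blow-up is covered by two open parts, which are exchanged by symmetry. On the first we have $\zeta=\delta_1\zeta'$ and $\delta_2=\delta_1\zeta'^2$, so that
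\[
\varpi=t\,\delta_1\,\zeta'
\]
with transverse factors. This gives the projective semi-stable modification over $\breve\Z_p[\sqrt p]$.

\subsection{Nearby cycles}
Fix a prime $\ell\neq p$ and write $R\Psi$ for the nearby cycles of $\overline\Q_\ell$. We use the following computation (\cite[Expos\'e I, \S3]{SGA7}, \cite[\S2]{RZ}). Suppose that the total space is regular, and that the special fiber has normal crossings with multiplicities prime to $p$. Let $n$ be the greatest common divisor of the multiplicities at a point. Then inertia acts on the stalks of all $R^q\Psi$ at that point through its tame quotient $\mu_n$, and the stalk of $R^0\Psi$ is the regular representation of $\mu_n$.

If $\beta:\widetilde S\to S$ is a semi-stable modification, proper base change gives
\[
(R\Psi_S)_s=R\Gamma(\beta^{-1}(s),R\Psi_{\widetilde S}).
\]
So inertia acts unipotently on the cohomology of $(R\Psi_S)_s$.

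We now compute the same stalk with $S^{\rm bl}$, for $s\in\Sigma$. Let $\iota:E^\circ\to E$ be the open subset $q_a(\sigma)q_b(\tau)\neq0$, and let $\chi$ be the quadratic character of inertia. By \eqref{PZeq}, inertia acts trivially on $R^q\Psi|_E$ for $q>0$, since these sheaves vanish on $E^\circ$. Moreover $R^0\Psi|_E=\overline\Q_\ell\oplus\iota_!\mathcal H$, where $\mathcal H$ is a rank one local system of order at most two on which inertia acts by $\chi$. So the generalized $\chi$-eigenspace of the cohomology of $(R\Psi_S)_s$ is $H^*_c(E^\circ,\mathcal H)$.

Since $p$ is odd, its Euler characteristic equals that of $E^\circ$ (see \cite{Il1}). For $a$ odd, the complement of a smooth quadric in $\PP^{a-1}$ has Euler characteristic $a-(a-1)=1$, and likewise for $b$. So $E^\circ$ has Euler characteristic $1$, and $\chi$ does occur. The character $\chi$ remains non-trivial over every extension of odd ramification index. Hence there is no semi-stable modification over such an extension. This proves (i)$\Rightarrow$(iii) and completes the proof of Theorem \ref{main}.\qed

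\smallskip
\noindent{\sl Proof of Corollary \ref{complex}.}
Unipotence is necessary by the proper base change argument above, together with the comparison of \'etale and complex nearby cycles. Conversely, let $n$ be the relative dimension and let $\mu\geq1$ be the Milnor number at a singular point of the fiber. A'Campo's theorem \cite{AC} says that the Lefschetz number of the local monodromy is zero. If the monodromy is unipotent, this reads $1+(-1)^n\mu=0$. So $n$ is odd and $\mu=1$. By the Morse lemma, the hypotheses of Theorem \ref{nodes} are satisfied.\qed

\end{document}
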